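\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\title{Counting Composites with Two Strong Liars\\ and Any Number of Prime Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An odd composite number always has the strong liars $\pm1$, and the Miller--Rabin test works best when it has no others. Bach and Shallue counted such $n\le x$ asymptotically, and did the same for those with two prime factors. We find the proportion of them among the odd $n\le x$ with $k$ prime factors. One formula holds for every $k\ge2$, up to the largest $k$ possible, and its uniform error term is of the best possible order. Summing over $k$ gives the total count with error $O(x/\log\log x)$. We also count the $n$ with any other fixed number of strong liars.
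\end{abstract}

\section{Introduction}

The Miller--Rabin test proves that an odd number $n$ is composite as soon as it draws a base outside a small exceptional set.

\begin{definition}
Let $n>1$ be odd and let $n'$ be the odd part of $n-1$. We write $S(n)$ for the set of residues $a$ modulo $n$ such that $a^{n'}\equiv1$, or $a^{2^in'}\equiv-1$ for some $0\le i<\ord_2(n-1)$. Its members are the \emph{strong liars} of $n$.
\end{definition}

The letter $p$ denotes a prime and $r$ an odd prime. The number of prime factors of $n$ is $\omega(n)$ without multiplicity and $\Omega(n)$ with it. Euler's constant is $\gamma$, the number $x$ is large, and
\[ L=\log\log x . \]
Let $\cN_k(x)$ be the set of odd $n\le x$ with $\omega(n)=k$, and let $N_k(x)$ be its size. Let $T_k(x)$ count its members with $|S(n)|=2$, and put $T(x)=\sum_kT_k(x)$.

The main theorem of Bach and Shallue \cite{BS} is
\begin{equation}\label{eq:BS}
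T(x)=(1+o(1))\frac{e^{-\gamma}x}{\log L}.
\end{equation}
They also show that the products of two primes with two strong liars have relative density $\frac34\prod_r(1-(r-1)^{-2})$. Their closing section asks for the analogue with $k>2$ prime factors, for a more accurate form of \eqref{eq:BS}, and for the frequency of the other values of $|S(n)|$. We answer these three questions.

The proof of \eqref{eq:BS} adapts the argument of Erd\H{o}s \cite{Erd48} for the integers with $\gcd(n,\varphi(n))=1$. Erd\H{o}s and Pomerance \cite{EP86} had noted the same formula for the integers with one Fermat liar. The closest later work we know concerns $\gcd(n,\varphi(n))$. Pollack \cite{Pol22}, improving an estimate of Begunts, expanded Erd\H{o}s's count in powers of $1/\log L$. Stucky \cite{Stu24} extended this to averages of multiplicative functions of $\gcd(n,\varphi(n))$, with a main term similar in shape to \eqref{eq:total} below. Their error terms save an arbitrary power of $\log L$, and neither author restricts $\omega(n)$.

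To state our main result, put
\[
\beta_r(k)=1-\frac{(r-2)^k+(-1)^k(r-2)}{(r-1)^k},\qquad
\Delta(k,\rho)=(1-2^{-k})\prod_{r}\Big(1-\frac{\beta_r(k)}{r-1+\rho}\Big).
\]

\begin{theorem*}
Uniformly for all $k\ge2$,
\begin{equation}\label{eq:main}
T_k(x)=N_k(x)\,\Delta\Big(k,\frac kL\Big)\Big(1+O\Big(\frac{\log L}{L}\Big)\Big).
\end{equation}
The statement becomes false if $O$ is replaced by $o$.
\end{theorem*}

There is no upper restriction on $k$. For fixed $k$ the proportion tends to $\Delta(k,0)$. This is the constant of Bach and Shallue when $k=2$, and for $k=3$ it is $\frac78\prod_r\big(1-(3r-5)/(r-1)^3\big)$. In general the proportion has order $\log(2+k/L)/\log k$. So it falls to order $1/\log L$ as $k$ grows to the typical value $L$, and then recovers. It is $1+o(1)$ once $k$ exceeds a fixed power of $\log x$.

Summing over $k$ sharpens \eqref{eq:BS}.

\begin{theorem*}
We have
\begin{equation}\label{eq:total}
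T(x)=\frac x2\prod_{r}\Big(1-\frac{1-(\log x)^{-1/(r-1)}}{r}\Big)+O\Big(\frac{x}{\log\log x}\Big).
\end{equation}
\end{theorem*}

At $x=10^9$ the tabulation in \cite{BS} gives $T(x)\approx0.26x$. The main term of \eqref{eq:BS} is about $0.51x$ there, and that of \eqref{eq:total} is about $0.28x$. The analogue of Pollack's expansion follows from \eqref{eq:total}; see Corollary \ref{cor:expansion}.

Finally, \eqref{eq:BS} is the case $M=1$ of the following result. Values of $|S(n)|$ that are not twice an odd number occur only at prime powers.

\begin{theorem*}
Fix an odd $M\ge1$ and let $\theta=\prod_{r\mid M}(r-2)/(r-1)$. The number of odd $n\le x$ with exactly $2M$ strong liars is
\begin{equation}\label{eq:M}
(C_M+o(1))\frac{x\,L^{\Omega(M)}}{(\log x)^{1-\theta}\log L},
\end{equation}
where $C_M>0$ is the explicit constant \eqref{eq:CM}.
\end{theorem*}

The intuition for \eqref{eq:main} is as follows. An odd prime $r$ creates extra liars when it divides both $n-1$ and $p-1$ for some $p\mid n$. With $\rho=k/L$, a member of $\cN_k(x)$ should be prime to $r$ with probability $(r-1)/(r-1+\rho)$. It is then $1$ modulo $r$ with probability $1/(r-1)$, and $\beta_r(k)$ is the chance that one of $k$ random units with product $1$ is itself $1$. Section \ref{sec:few} justifies this model for $k\le(\log x)^{1/100}$. For larger $k$, Section \ref{sec:many} exchanges prime factors to compare the exceptional integers with the whole of $\cN_k(x)$, and never needs to evaluate $N_k(x)$.

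\section{Facts about strong liars}

We start from Monier's formula.

\begin{proposition}[\cite{Mon80}]\label{prop:monier}
Let $n>1$ be odd, $k=\omega(n)$ and $v=\min_{p\mid n}\ord_2(p-1)$. Then
\[ |S(n)|=\Big(1+\frac{2^{kv}-1}{2^k-1}\Big)\prod_{p\mid n}\gcd(n',p'). \]
\end{proposition}

The first factor is $2$ if $v=1$ and exceeds $2^k$ otherwise. It is $2$ modulo $4$ whenever $k\ge2$. A power of $p$ has $p-1$ strong liars.

Let $\cR(n)$ be the set of odd primes dividing $p-1$ for some $p\mid n$. Call $r$ \emph{bad} for $n$ if $r\in\cR(n)$ and $r\mid n-1$. As in \cite{BS}, we have $|S(n)|=2$ if and only if $n$ has no bad prime and has a prime factor congruent to $3$ modulo $4$.

Let $a$ be odd, and let $u_1,\dots,u_j$ be independent uniform units modulo $r$, standing for $j$ further prime factors. Let $P_r(a,j)$ be the probability that $r$ is bad. This means that $au_1\cdots u_j\equiv1$, and either $r\in\cR(a)$ or some $u_i\equiv1$. We often use the following consequence of Chebyshev's bound:
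\begin{equation}\label{eq:cheb}
\sum_r\frac{e^{-t/r}}{r^i}\ll\frac{t^{1-i}}{\log 2t}\qquad(t\ge1,\ i=2,3).
\end{equation}

\begin{lemma}\label{lem:local}
Let $k\ge2$. Then $P_r(1,k)=\beta_r(k)/(r-1)$ and $0\le\beta_r(k)\le\min(1,k/(r-1))$. Moreover
\begin{equation}\label{eq:beta}
\sum_r\frac{|\beta_r(k)-1+e^{-k/(r-1)}|}{r}\ll\frac1k,\qquad
\sum_{r\le k}\frac{1-\beta_r(k)}r+\sum_{r>k}\frac{\beta_r(k)}r\ll\frac1{\log k}.
\end{equation}
If $2\le j\le k$, then
\begin{equation}\label{eq:compare}
\sum_r\Big|P_r(a,j)-\one_{r\nmid a}\frac{\beta_r(k)}{r-1}\Big|\ll\frac{1+k-j}{j\log j}+\sum_{r\in\cR(a)}\frac{e^{-j/r}}r .
\end{equation}
\end{lemma}

\begin{proof}
If $r\mid a$ then $P_r(a,j)=0$. If $r\nmid a$ and $r\in\cR(a)$ then $P_r(a,j)=1/(r-1)$. In the remaining case, detect the congruence with characters modulo $r$. Since $\sum_{u\ne1}\chi(u)=-1$ for $\chi\ne\chi_0$, we get
\[
P_r(a,j)=\frac1{r-1}\Big(1-\Big(\frac{r-2}{r-1}\Big)^j-\Big(\frac{-1}{r-1}\Big)^j\sum_{\chi\ne\chi_0}\chi(a)\Big).
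\]
Taking $a=1$ shows that $\beta_r(k)$ is the conditional probability that some $u_i$ is $1$, given that the product is $1$. Each $u_i$ is still uniform under this condition, which gives the bounds on $\beta_r(k)$. Also
\[ \beta_r(k)=1-e^{-k/(r-1)}+O\big(ke^{-k/r}r^{-2}+(r-1)^{1-k}\big), \]
and \eqref{eq:beta} follows from these facts and \eqref{eq:cheb}. Finally, the term $r$ of \eqref{eq:compare} is at most
\[ \frac{e^{-j/r}}{r-1}\Big(\frac{k-j}{r-1}+\one_{r\in\cR(a)}\Big)+\frac2{(r-1)^j}, \]
and we sum using \eqref{eq:cheb}.
\end{proof}

\begin{lemma}\label{lem:size}
For $k\ge2$, $0<\rho\le k$ and $w\ge1$,
\[ \prod_{r>w}\Big(1-\frac{\beta_r(k)}{r-1+\rho}\Big)\asymp\min\Big(1,\frac{\log(1+w+\rho)}{\log k}\Big). \]
In particular $\Delta(k,\rho)\asymp\log(2+\rho)/\log k$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, the logarithm of the product is $-\sum_{w<r\le k}1/(r+\rho)+O(1)$. The primes $r\le\rho$ contribute $O(1)$. For the others, replacing $1/(r+\rho)$ by $1/r$ costs $O(1)$ in total. Now apply Mertens' theorem.
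\end{proof}

\section{Preliminaries}

We use Mertens' theorems and the prime number theorem for a fixed modulus freely. The other classical tools are collected here. As usual, $\pi(t,d,c)$ counts the primes up to $t$ that are $c$ modulo $d$.

\begin{lemma}\label{lem:classical}\leavevmode
\begin{enumerate}
\item (Brun--Titchmarsh \cite{MV73}.) For $t>r$ we have $\pi(t,r,c)\le 2t/((r-1)\log(t/r))$. Hence, for $z\ge16$, the sum of $1/p$ over $p\le z$ with $p\equiv1\bmod r$ is $O(r^{-1}\log\log z)$.
\item (Bombieri--Vinogradov \cite{IK}.) We have
\[ \sum_{d\le t^{1/3}}\max_{\gcd(c,d)=1}\Big|\pi(t,d,c)-\frac{\li t}{\varphi(d)}\Big|\ll\frac t{(\log t)^{10}}. \]
\item (P\'olya--Vinogradov \cite{IK}.) For $\chi\ne\chi_0$ modulo $r$ we have $\sum_{n\le t}\chi(n)\ll r^{1/2}\log r$.
\item (Selberg's sieve \cite{IK}.) For $D>1$ there are real numbers $\lambda_d$, supported on $d\le D$, with $\lambda_1=1$, $|\lambda_d|\le1$ and $\sum_{n\le t}(\sum_{d\mid n}\lambda_d)^2\le t/\log D+D^2$ for all $t>0$.
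\item (Selberg \cite{Sel54}.) For fixed $\theta>0$,
\[ \sum_{n\le x}\theta^{\omega(n)}\sim\frac{x(\log x)^{\theta-1}}{\Gamma(\theta)}\prod_p\Big(1+\frac\theta{p-1}\Big)\Big(1-\frac1p\Big)^\theta. \]
\item (Landau, Tur\'an \cite{HW}.) For fixed $k\ge1$ we have $N_k(x)\ll xL^{k-1}/\log x$. Also $\sum_{n\le x}(\omega(n)-L)^2\ll xL$.
\end{enumerate}
\end{lemma}

The next three lemmas, and Sections \ref{sec:few} and \ref{sec:more}, use a parameter $K$ with $L\le K\le(\log x)^{1/100}$. We set
\[
z=\exp(K^5),\quad \delta=K^{-3},\quad \epsilon=\frac{\log K}L\le\frac1{100},\quad \eta=(\log x)^{-1/2},\quad R=(\log x)^3 .
\]
Note that $z$ exceeds every fixed power of $\log x$. An integer is \emph{smooth} if all its prime factors are at most $z$, and \emph{rough} if they all exceed $z$.

\begin{lemma}\label{lem:rankin}
The sum of $1/a$ over smooth $a>x^\eta$ is $O(\exp(-(\log x)^{2/5}))$.
\end{lemma}

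\begin{proof}
The sum is at most $x^{-\eta/\log z}\prod_{p\le z}(1-p^{-1+1/\log z})^{-1}$. The product is $(\log z)^{O(1)}$, and $\eta\log x/\log z\ge(\log x)^{9/20}$.
\end{proof}

Let $\cQ$ be the set of prime powers $p^\alpha$ with $p>z$ and $\alpha\ge1$. Let $V_j(X)$ be the number of ordered $j$-tuples from $\cQ$ with product at most $X$. Let $H_j(X)$ be the sum of the reciprocals of these products, with $H_0(X)=1$ for $X\ge1$. Put
\[ h_j=\frac{H_{j-1}(x)}{(j-1)!}\quad(j\ge1),\qquad h_j=0\quad(j\le0). \]
The next proof is a uniform version of Wright's proof \cite{Wri54} of Landau's theorem. Ratio estimates of this kind for unrestricted integers are due to Hildebrand and Tenenbaum \cite{HT88}.

\begin{lemma}\label{lem:tuples}
Let $1\le j\le K$. Then $1/j!\le h_j\le\log x$, and
\begin{equation}\label{eq:ratio}
\frac{j-1}L\le\frac{h_{j-1}}{h_j}\le\frac{2(j-1)}L,\qquad \frac{h_{j-1}}{h_j}=\frac{j-1}L(1+O(\epsilon)).
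\end{equation}
For $x^{1-2\eta}\le X\le x^{1+\eta}$ we have $V_j(X)=(1+O(K^2\eta))\,j!\,h_jX/\log x$.
\end{lemma}

\begin{proof}
Mertens' theorem gives $H_1(Y)=\log\log Y-5\log K+o(1)$ for $Y\ge z$. We first show that, for $0\le j\le K$ and $\eta\le\xi\le K^{-3}$,
\begin{equation}\label{eq:slow}
H_j(X)=H_j(x)(1+O(K^2\xi))\qquad(x^{1-\xi}\le X\le x^{1+\xi}).
\end{equation}
A tuple with product in $(x^{1-\xi},x^{1+\xi}]$ has an entry larger than $x^{1/(2K)}$. Fix its position and the other entries, with product $m$, and put $Y=x^{1+\xi}/m>x^{1/(2K)}$. The entry lies in $(Yx^{-2\xi},Y]$, where the reciprocals of the prime powers sum to $O(K\xi)$. On the other hand $H_1(Y)\ge1$. Summing over the position and the other entries gives $H_j(x^{1+\xi})-H_j(x^{1-\xi})\ll K^2\xi H_j(x^{1+\xi})$, and \eqref{eq:slow} follows.

Now take $\xi=K^{-3}$ in the inequalities
\[ H_1(x^\xi)H_{j-1}(x^{1-\xi})\le H_j(x)\le H_1(x)H_{j-1}(x). \]
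They show that $H_j(x)/H_{j-1}(x)$ lies in $[L/2,L]$ and equals $L(1+O(\epsilon))$. This proves the claims about $h_j$.

Let $\psi^*(Y)$ be the sum of $\log q$ over $q\in\cQ$ with $q\le Y$. Then $\psi^*(Y)\ll Y$ always, and $\psi^*(Y)=Y(1+O(\eta))$ for $Y\ge x^\eta$. Let $\Theta(X)$ be the sum of $\log(q_1\cdots q_j)$ over the tuples counted by $V_j(X)$. By symmetry $\Theta(X)=j\sum_m\psi^*(X/m)$, where $m\le X$ runs over the products of $(j-1)$-tuples. Splitting at $m=Xx^{-\eta}$ and using \eqref{eq:slow}, we get
\[ \Theta(X)=jXH_{j-1}(x)(1+O(K^2\eta)). \]
The tuples with product at most $Xx^{-\eta}$ contribute at most $\Theta(Xx^{-\eta})\ll jXx^{-\eta}H_{j-1}(x)$ to each of $V_j(X)$ and $\Theta(X)$. For the others, the logarithm of the product is $(1+O(\eta))\log x$.
\end{proof}

\begin{lemma}\label{lem:sieve}
Fix $Q\ge1$. Let $t\ge z$, and let $\mathcal I$ be the set of primes in $(t,(1+\delta)t]$ that lie in a given reduced class modulo $Q$. Let $\mathcal S$ be a set of odd primes $r\le R$ not dividing $Q$, and choose a reduced class modulo each. The proportion of $\mathcal I$ lying in none of these classes is
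\[ \prod_{r\in\mathcal S}\Big(1-\frac1{r-1}\Big)+O_Q(K^{-3}). \]
\end{lemma}

\begin{proof}
Use the Bonferroni inequalities, truncated after $i=\lfloor K^3\rfloor$ and after $i-1$ primes. All moduli are at most $QR^{i}\le z^{1/3}$. So by Lemma \ref{lem:classical}(2) the remainders total $O(t/(\log t)^{10})$, while $|\mathcal I|\gg_Q t/(\log t)^2$. The truncated main terms differ from the product by at most $(\sum_{r\le R}1/(r-1))^i/i!$. This is $O(K^{-3})$ because the inner sum is $O(\log L)$.
\end{proof}

Our last tool bounds products of prime powers in a progression. It has the correct order even when the modulus is somewhat larger than every factor. Write $f(t)=t/\log t$, so that there are $O(f(t))$ prime powers up to $t$.

\begin{lemma}\label{lem:products}
Let $k$ be large, let $t_1,\dots,t_{300}\ge k$, and let $r\le k^{300}$. Put $E_r=1$ if $r\le k^{3/2}$ and $E_r=r^{1/6}$ otherwise. The number of tuples of prime powers $q_i\le t_i$ whose product lies in a given reduced class modulo $r$ is $O\big(E_rr^{-1}\prod_if(t_i)\big)$.
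\end{lemma}

\begin{proof}
Suppose first that $r\le k^{3/2}$. For $t=t_i\ge r^{2/3}$, take Selberg's weights with $D=t^{1/100}$. Let $\nu(n)$ be $(\sum_{d\mid n}\lambda_d)^2$, increased by $1$ if $n$ is a prime up to $D$ or a higher power of a prime. Then $\nu$ majorizes the indicator of the prime powers, and $\sum_{n\le t}\nu(n)\ll f(t)$. For $\chi\ne\chi_0$ the P\'olya--Vinogradov inequality gives
\[ \sum_{n\le t}\nu(n)\chi(n)\ll D^2r^{1/2}\log r+t^{1/2}\ll t^{4/5}\ll r^{-1/10}f(t). \]
By orthogonality the count is $O\big((r^{-1}+r^{-30})\prod_if(t_i)\big)$.

Now let $r>k^{3/2}$. If some $t_i\ge r^3$, fix the other entries. By Brun--Titchmarsh there are $O(f(t_i)/r+t_i^{1/2})=O(f(t_i)/r)$ choices for $q_i$. Otherwise $Y=\prod_it_i$ lies in $[r,r^{900}]$. The class then has at most $2Y/r$ members up to $Y$. Each has $r^{o(1)}$ factorizations into $300$ factors, and $\prod_i\log t_i=r^{o(1)}$.
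\end{proof}

\section{Two strong liars and few prime factors}\label{sec:few}

Write $n=ab$ with $a$ smooth and $b$ rough. We first fix $a$ and show that the primes of $b$ behave like independent units.

\begin{proposition}\label{prop:key}
Let $a\le x^\eta$ be smooth and let $1\le j\le K$.
\begin{enumerate}
\item The number of rough $b\le x/a$ with $\omega(b)=j$ is $(1+O(K^{-2}))\,xh_j/(a\log x)$. A proportion $O(z^{-1/4})$ of them are not squarefree.
\item Suppose also that $a$ is odd and $\omega(a)+j\ge2$. Fix $Q\ge1$, and let $\mathcal C$ be a permutation-invariant set of $j$-tuples of units modulo $Q$, of density $\sigma$. Count the squarefree $b$ in (1) whose prime factors reduce to a tuple in $\mathcal C$, and for which $ab$ has no bad prime $r\nmid Q$. The result is
\[ \frac{xh_j\sigma}{a\log x}\Big(\prod_{r\le R,\ r\nmid Q}(1-P_r(a,j))+O_Q(K^{-2})\Big). \]
\end{enumerate}
\end{proposition}

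\begin{proof}
Cut $(z,\infty)$ into intervals $(t,(1+\delta)t]$, and call a product of $j$ such intervals a \emph{box}. Put $X=x/a$. The boxes inside the region $q_1\cdots q_j\le X$ contain every tuple with product at most $X(1+\delta)^{-j}$. The boxes meeting the region contain only tuples with product at most $X(1+\delta)^j$. By Lemma \ref{lem:tuples}, both families of boxes contain
\[ (1+O(K^{-2}))\,j!\,h_jX/\log x \]
tuples from $\cQ$. So for upper and lower bounds it is enough to estimate proportions in a single box meeting the region.

Each interval contains $\gg t/(\log t)^2$ primes and $O(t^{1/2})$ higher powers. Hence all but a proportion $O(z^{-1/4})$ of the tuples in a box consist of distinct primes. Each $b$ arises from $j!$ tuples, and (1) follows.

For (2) we may assume that $\sigma>0$. Then $z^{-1/4}\ll_Q\sigma K^{-2}$, so repeated primes and higher powers may be ignored. By Lemma \ref{lem:classical}(2), each tuple of units modulo $Q$ accounts for a proportion $\varphi(Q)^{-j}(1+O(K^{-2}))$ of the box. Fix one such tuple. Choose the primes $q_1,\dots,q_j$ independently and uniformly in their intervals and classes, and put $n=aq_1\cdots q_j\le2x$.

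If $r>R$ is bad for $n$, then either $r\in\cR(a)$, or $r$ divides both $q_i-1$ and $n/q_i-1$ for some $i$. In the first case let $i=1$. Fix $i$ and the primes other than $q_i$. Since $n/q_i>1$, there are $O(\log x)$ candidates for $r$. Each confines $q_i$ to one class modulo $r$, and counting all integers in that class shows that this has probability $O(\log x/R+z^{-1/2})$. So a bad prime $r>R$ exists with probability $O(K/\log x)=O(K^{-2})$.

For the primes $r\le R$ not dividing $Q$ we use Lindeberg's replacement method. For $i=1,\dots,j$ in turn, replace the residues of $q_i$ modulo these primes by independent uniform units. When the other $j-1$ sets of residues are fixed, each $r$ is bad for at most one residue of $q_i$, since badness requires $n\equiv1\bmod r$. By Lemma \ref{lem:sieve}, each replacement changes the probability that no $r$ is bad by $O(K^{-3})$. After $j$ replacements that probability is $\prod(1-P_r(a,j))$.
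\end{proof}

\begin{theorem}\label{thm:few}
For $2\le k\le(\log x)^{1/100}$,
\[ \frac{T_k(x)}{N_k(x)}=\Delta\Big(k,\frac kL\Big)+O\Big(\frac{\log(kL)}{L\log k}\Big). \]
\end{theorem}

\begin{proof}
Take $K=\max(k,L)$ and $\rho=k/L$. The error we must obtain is $O(\epsilon/\log k)$, and $\epsilon/\log k\ge1/L$.

\emph{The law of the smooth part.} Choose an odd smooth $a$ at random, with probability proportional to $h_{k-\omega(a)}/a$, and put $j=k-\omega(a)\ge1$. The total weight is at least $h_k\ge\exp(-(\log x)^{1/50})$. So by Lemma \ref{lem:rankin} the values $a>x^\eta$ are negligible, both in this distribution and in $\cN_k(x)$. So are the $n=a\le x^\eta$. Proposition \ref{prop:key} with $Q=4$ now gives
\begin{equation}\label{eq:expect}
\frac{T_k(x)}{N_k(x)}=\EE\Big[\sigma(a)\prod_{r\le R}(1-P_r(a,j))\Big]+O(K^{-2}).
\end{equation}
Here $\sigma(a)=1$ if $a$ has a prime factor congruent to $3$ modulo $4$, and $\sigma(a)=1-2^{-j}$ otherwise.

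Let $2<p\le z$. Condition on the set of prime factors of $a$ other than $p$, and let $s$ be its size. Since $\sum_{\alpha\ge1}p^{-\alpha}=1/(p-1)$, the conditional probability that $p\mid a$ is
\begin{equation}\label{eq:odds}
\frac{\rho_s}{p-1+\rho_s},\qquad\text{where }\rho_s=\frac{h_{k-s-1}}{h_{k-s}}.
\end{equation}
By \eqref{eq:ratio} we have $\rho_s\le2\rho$. Thus distinct primes $p_1,\dots,p_i$ all divide $a$ with probability at most $\prod_l2\rho/(p_l-1)$. The sum of $2\rho/(p-1)$ over $2<p\le z$ is at most $12k\epsilon$. With $i=\lceil k/2\rceil$ we have $(12k\epsilon)^i/i!\le(66\epsilon)^i$, and $\epsilon\le1/100$. Using also Lemma \ref{lem:classical}(1), we obtain
\begin{equation}\label{eq:moments}
\EE\,\omega(a)\ll k\epsilon,\qquad \PP(\omega(a)\ge k/2)\ll\epsilon\,(0.9)^k,\qquad \PP(r\in\cR(a))\ll k\epsilon/r .
\end{equation}

\emph{Removing the residues of the small primes.} In \eqref{eq:expect}, replace $\sigma(a)$ by $1-2^{-k}$, and replace $1-P_r(a,j)$ by
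\[ F_r=1-\one_{r\nmid a}\frac{\beta_r(k)}{r-1}. \]
Nothing changes if $a=1$. If $\omega(a)\ge k/2$, the change is at most $1$. Otherwise $j>k/2$ and $j\ge2$, and by \eqref{eq:compare} the change is
\[ \ll\frac{\omega(a)}{k\log k}+\sum_{r\in\cR(a)}\frac{e^{-k/(2r)}}r . \]
By \eqref{eq:moments} and \eqref{eq:cheb}, the expected change is $O(\epsilon/\log k)$.

\emph{Averaging over the small primes.} Put $f_r=1-\beta_r(k)/(r-1+\rho)$, and note that $\prod_{r>R}f_r=1+O(k/R)$. With $l$ running over odd primes,
\[ \prod_{r\le R}F_r-\prod_{r\le R}f_r=\sum_{r\le R}(F_r-f_r)\prod_{l<r}F_l\prod_{r<l\le R}f_l . \]
In the term $r$, condition on the prime factors of $a$ other than $r$. This fixes $\prod_{l<r}F_l\in[0,1]$. By \eqref{eq:odds}, the conditional mean of $F_r$ is $1-\beta_r(k)/(r-1+\rho_s)$. By Lemma \ref{lem:size}, the expectation of this term is therefore
\[ \ll\frac{\log(r+\rho)}{\log k}\,\EE\frac{|\rho-\rho_s|}{(r+\rho)(r+\rho_s)} . \]
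If $s<k/2$, then \eqref{eq:ratio} gives $r+\rho_s\gg r+\rho$ and $|\rho-\rho_s|\ll(1+s)/L+\rho\epsilon$. If $s\ge k/2$, the last fraction is at most $\rho(1+\rho)/(r+\rho)^2$. As $s\le\omega(a)$, the bounds \eqref{eq:moments} show that its expectation is $O((1/L+\rho\epsilon)/(r+\rho)^2)$. The sum over $r$ is thus
\[ \ll\frac{1/L+\rho\epsilon}{\log k}\sum_r\frac{\log(r+\rho)}{(r+\rho)^2}\ll\frac{1/L+\rho\epsilon}{(1+\rho)\log k}\ll\frac\epsilon{\log k}. \qedhere \]
\end{proof}

\section{Two strong liars and many prime factors}\label{sec:many}

In this section $k>(\log x)^{1/100}$ and $\cN_k(x)$ is not empty. Then $k\le\log x$, $\log k\asymp L$, and $R=(\log x)^3\le k^{300}$. Put $y=k\log k$, so that $\pi(cy)\sim ck$ for fixed $c>0$. The \emph{components} of $n$ are the prime powers exactly dividing it.

If $m\in\cN_{k-1}(x/(1.2y))$, there are at least $\pi(x/m)-k\gg f(x/m)$ primes $p\le x/m$ not dividing $2m$. Each gives a member $mp$ of $\cN_k(x)$, and each member arises at most $k$ times. Hence
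\begin{equation}\label{eq:extend}
\sum_{m\in\cN_{k-1}(x/(1.2y))}f(x/m)\ll kN_k(x).
\end{equation}

A set $\cN_k(X)$ may have a single element, so it need not be spread over the classes modulo $r$. An inequality of Brun--Titchmarsh type does hold if we allow $X$ to grow slightly.

\begin{lemma}\label{lem:slack}
Let $\kappa\in\{k-1,k\}$, $r\le R$ and $X>0$. With $E_r$ as in Lemma \ref{lem:products},
\[ \#\{n\in\cN_\kappa(X):n\equiv1\bmod r\}\ll\frac{E_r}r\,\#\{n\in\cN_\kappa(1.1X):r\nmid n\}. \]
\end{lemma}

\begin{proof}
Write an $n$ counted on the left as $n_0q_1\cdots q_{300}$, where the $q_i$ are the components belonging to its $300$ largest primes. Fix $n_0$, and let $w\ge k$ be its largest prime factor. Cut $(w,\infty)$ into intervals whose endpoints have ratio $1.1^{1/300}$.

Consider a product of $300$ of these intervals, with right endpoints $t_i$, that contains a point with product at most $X/n_0$. By Lemma \ref{lem:products} it contains $O(E_rr^{-1}\prod_if(t_i))$ tuples of prime powers with $n_0q_1\cdots q_{300}\equiv1\bmod r$. It also contains $\gg\prod_if(t_i)$ tuples $(p_i)$ of distinct primes other than $r$. Each of these gives an integer $n_0p_1\cdots p_{300}$ counted on the right. That integer determines $n_0$, and determines the tuple up to order. Now sum over the products of intervals and over $n_0$.
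\end{proof}

We recover the factor $1.1$ from the bad prime itself. Either $r$ is a small prime missing from $n$, or $n$ contains a large prime $p>2r$. The next lemma handles the first alternative.

\begin{lemma}\label{lem:hole}
If $r\le0.7y$, then $U_r=\#\{n\in\cN_k(1.1x):r\nmid n\}$ satisfies $U_r\ll\min(1,rL/k)\,N_k(x)$.
\end{lemma}

\begin{proof}
Each $n$ counted by $U_r$ has at least $k/20$ components $q>0.9y$ other than its largest component. We bound the number of such pairs $(n,q)$ in two ways.

First write $n=mq$. The $m\le x/(1.2y)$ give $O(kN_k(x))$ pairs, by \eqref{eq:extend}. For each larger $m$ we have $q\le1.32y$, which leaves $O(k)$ choices. Moreover $mr\le(0.77/0.9)x$, so $mr\in\cN_k(x)$, and there are at most $N_k(x)$ such $m$. Thus $U_r\ll N_k(x)$.

Next write $n=mqq^*$, where $q^*$ is the largest component, and fix $q$. For an $m$ that occurs, put $t=1.1x/(mq)$. Then $t$ exceeds $q$, $r$ and every prime factor of $m$, and there are $O(f(t))$ choices of $q^*$. The endpoints of the interval $(t,x/(mr)]$ have ratio $q/(1.1r)\in[1.16,t]$. So this interval contains $\gg(q/r)f(t)$ primes $p$. Each $mrp$ lies in $\cN_k(x)$ and has largest prime factor $p$, so it determines $m$ and $p$. The number of pairs with this $q$ is therefore $O((r/q)N_k(x))$. Summing over the prime powers $q\le1.1x$ gives $kU_r\ll rLN_k(x)$.
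\end{proof}

\begin{theorem}\label{thm:many}
In the range of this section, $T_k(x)=N_k(x)(1+O(\log L/L))$.
\end{theorem}

\begin{proof}
An $n$ with no prime factor congruent to $3$ modulo $4$ is prime to $3$. By Lemma \ref{lem:hole} these $n$ form a proportion $O(L/k)$ of $\cN_k(x)$. It remains to count the $n$ with a bad prime $r$.

By Lemmas \ref{lem:slack} and \ref{lem:hole}, the proportion with a bad prime $r\le0.7y$ is
\begin{equation}\label{eq:smallr}
\ll\sum_{r\le y}\min\Big(\frac1r,\frac Lk\Big)\ll\frac1L+\log\frac{\log y}{\log(k/L)}\ll\frac{\log L}L .
\end{equation}

If $r>0.7y$ is bad, then $n=mp^\alpha$ with $p\nmid m$ and $p\equiv m\equiv1\bmod r$. Here $p>2r>1.4y$. For $t>2r$, the number of powers $p^\alpha\le t$ with $p\equiv1\bmod r$ is
\[ \ll\frac t{r\log(t/r)}+\frac{t^{1/2}\log t}r\ll\frac{\log r}rf(t). \]
So the number of $n\in\cN_k(x)$ for which $r$ is bad is
\begin{equation}\label{eq:badr}
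\ll\frac{\log r}r\sum_{\substack{m\in\cN_{k-1}(x/(1.4y))\\ m\equiv1\bmod r}}f(x/m).
\end{equation}
Let $A(X)$ count the $m\in\cN_{k-1}(X)$ with $m\equiv1\bmod r$. For $r\le R$, Lemma \ref{lem:slack} shows that the sum in \eqref{eq:badr} is
\[
f(1.4y)A\Big(\frac x{1.4y}\Big)+\int_{1.4y}^\infty f'(t)A\Big(\frac xt\Big)\,dt
\ll\frac{E_r}r\sum_{m\in\cN_{k-1}(1.1x/(1.4y))}f(1.1x/m).
\]
Since $1.1/1.4<1/1.2$, this is $O(E_rkN_k(x)/r)$ by \eqref{eq:extend}. The primes $0.7y<r\le R$ thus account for a proportion
\[ \ll k\sum_{r>0.7y}\frac{\log r}{r^2}+k\sum_{r>k^{3/2}}\frac{\log r}{r^{11/6}}\ll\frac ky+k^{-1/4}\ll\frac1L . \]
Finally, each $m$ in \eqref{eq:badr} exceeds $1$, so $m-1$ has $O(\log x)$ prime factors. Summing \eqref{eq:badr} over $r>R$ and using \eqref{eq:extend} gives a proportion $O(k\log x\log R/R)=O(L/\log x)$.
\end{proof}

\section{Two strong liars}

We can now prove the first two theorems of the introduction.

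\begin{theorem}
Formula \eqref{eq:main} holds uniformly for $k\ge2$, and the order of its error term cannot be lowered.
\end{theorem}

\begin{proof}
Put $\rho=k/L$. For $k\le(\log x)^{1/100}$, Theorem \ref{thm:few} and Lemma \ref{lem:size} give the relative error
\[ O\Big(\frac{\log(kL)}{L\log(2+\rho)}\Big)=O\Big(\frac{\log L}L\Big), \]
because $kL=\rho L^2$. For larger $k$ we may assume that $\cN_k(x)$ is not empty. By \eqref{eq:beta} and Mertens' theorem, as in \eqref{eq:smallr},
\[ \sum_r\frac{\beta_r(k)}{r-1+\rho}=\sum_{r\le k}\frac1{r+\rho}+O\Big(\frac1L\Big)\asymp\frac{\log L}L . \]
Hence $1-\Delta(k,\rho)\asymp\log L/L$, and Theorem \ref{thm:many} gives \eqref{eq:main}.

For optimality, let $x$ be the product of the first $k$ odd primes, so that $k\sim\log x/L$ and $\cN_k(x)=\{x\}$. Every prime in $\cR(x)$ divides $x$, so none is bad, and $3\mid x$. Thus $T_k(x)=N_k(x)=1$, while $1-\Delta(k,\rho)\gg\log L/L$.
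\end{proof}

\begin{theorem}
Formula \eqref{eq:total} holds.
\end{theorem}

\begin{proof}
Put
\[ g_r(t)=\frac{1-e^{-t/(r-1)}}{r-1+t/L},\qquad G(t)=\prod_r(1-g_r(t)), \]
so that the main term of \eqref{eq:total} is $xG(L)/2$. For $L/2\le k\le2L$, Theorem \ref{thm:few} and \eqref{eq:beta} give $T_k(x)=N_k(x)(G(k)+O(1/L))$. For $t\in[L/2,2L]$ and $i=1,2$ we have
\[ |g_r^{(i)}(t)|\ll r^{-i-1}\big(e^{-L/(2r)}+L^{-i}\big). \]
Hence $G^{(i)}(t)\ll L^{-i}$ by \eqref{eq:cheb}, and Taylor's theorem yields
\[ T_k(x)=N_k(x)\Big(G(L)+G'(L)(k-L)+O\Big(\frac1L+\frac{(k-L)^2}{L^2}\Big)\Big). \]
This holds trivially when $|k-L|\ge L/2$, so it holds for all $k$. Now sum over $k$. We have $\sum_kN_k(x)=x/2+O(1)$ and
\[ \sum_kkN_k(x)=\sum_{r\le x}\Big(\frac x{2r}+O(1)\Big)=\frac{xL}2+O(x). \]
Tur\'an's inequality in Lemma \ref{lem:classical}(6) bounds the quadratic term.
\end{proof}

The coefficients in the next statement are those found by Pollack \cite{Pol22} for $\gcd(n,\varphi(n))=1$.

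\begin{corollary}\label{cor:expansion}
For each fixed $J\ge0$,
\[ T(x)=\frac{e^{-\gamma}x}{\log L}\exp\Big(\sum_{i=1}^J\frac{\Gamma^{(i)}(1)}{i(\log L)^i}+O_J\big((\log L)^{-J-1}\big)\Big). \]
\end{corollary}

\begin{proof}
Let $\xi_r=\int_0^{L/(r-1)}e^{-u}\,du$. Then $\log(1-\xi_r/r)=\xi_r\log(1-1/r)+O(e^{-L/r}/r^2)$. By \eqref{eq:cheb},
\[ \log\frac{G(L)}2=\int_0^\infty e^{-u}\sum_{p\le\max(2,1+L/u)}\log\Big(1-\frac1p\Big)\,du+O\Big(\frac1L\Big). \]
The $u$ outside $[L^{-1/2},L^{1/2}]$ contribute $O(L^{-1/3})$. Inside that range, the prime number theorem shows that the sum is $-\gamma-\log(\log L-\log u)+O_J((\log L)^{-J-1})$. Expand in powers of $\log u/\log L$ and use $\int_0^\infty e^{-u}(\log u)^i\,du=\Gamma^{(i)}(1)$.
\end{proof}

\section{More than two strong liars}\label{sec:more}

Fix an odd $M$, and write $\Omega=\Omega(M)$. Implied constants may now depend on $M$. Call $p$ \emph{special} if $\gcd(p-1,M)>1$. The special primes have density $1-\theta$. Put
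\[ B=\prod_{r^\alpha\|M}\frac{1+r^{-1}(1-1/r)^{\alpha-1}}{\alpha!\,r\,(r-2)^\alpha} \]
and
\begin{equation}\label{eq:CM}
C_M=\frac{e^{-\gamma}B\theta^\Omega}{\Gamma(\theta)}\lim_{t\to\infty}\prod_{p\le t}\Big(1-\frac1p\Big)^{\theta-1}\prod_{\substack{p\le t,\ p\nmid M\\ p\text{ special}}}\Big(1-\frac1{p-1}\Big).
\end{equation}
The limit exists and is positive by Mertens' theorem for progressions, and $C_1=e^{-\gamma}$.

\begin{theorem}
The number of odd $n\le x$ with $|S(n)|=2M$ is given by \eqref{eq:M}.
\end{theorem}

\begin{proof}
Take $K=10L$ and $Q=4M^2$, and write $n=ab$ as before, with $j=\omega(b)$. Since $\theta>0$, we may discard $O(xL^{O(1)}/\log x)$ integers. This disposes of the following cases:
\begin{itemize}
\item $v\ge2$ in Proposition \ref{prop:monier}, as $\omega(n)$ is then bounded;
\item $j>K$, as $\sum_{n\le x}2^{\omega(n)}\ll x\log x$;
\item $a>x^\eta$, by Lemma \ref{lem:rankin};
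\item $j\le1$ or $b$ not squarefree, by Proposition \ref{prop:key}(1).
\end{itemize}
When $v=1$, we have $|S(n)|=2M$ exactly when no $r\nmid M$ is bad and
\begin{equation}\label{eq:cond}
\sum_{p\mid n}\min(\ord_r(p-1),\ord_r(n-1))=\alpha\qquad\text{for each }r^\alpha\|M .
\end{equation}
Given $a$, the conditions $v=1$ and \eqref{eq:cond} depend only on the primes of $b$ modulo $Q$. Let $\sigma(a,j)$ be the density of the tuples that satisfy them. By Proposition \ref{prop:key} and Lemma \ref{lem:rankin}, our count is, up to a negligible error, $x\Sigma/\log x$, where
\[ \Sigma=\sum_{a\text{ odd, smooth}}\frac1a\sum_{2\le j\le K}h_j\sigma(a,j)\Big(\prod_{r\le R,\ r\nmid M}(1-P_r(a,j))+O(L^{-2})\Big). \]
Let $\mathcal A$ be the set of smooth $a$ that are prime to $2M$ and have no special prime factor. Put
\[ A=\sum_{a\in\mathcal A}\frac1a,\qquad w_j=\theta^jh_j,\qquad W=\sum_{2\le j\le K}w_j . \]
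We evaluate $\Sigma$ with error $O(AWL^{\Omega-1/3})$.

\emph{The local conditions.} Condition \eqref{eq:cond} forces $\gcd(a,M)=1$ and allows at most $\Omega$ special prime factors. If $a$ has $i\ge1$ of them, then $\sigma(a,j)\ll j^{\Omega-i}\theta^j$. The reciprocals of such $a$ sum to $O(A(\log L)^i)$. So the $a\notin\mathcal A$ contribute $O(AWL^{\Omega-1}\log L)$.

Let $a\in\mathcal A$. By the Chinese remainder theorem, $\sigma(a,j)$ is $1+O(2^{-j})$ times a product of probabilities, one for each $r^\alpha\|M$. At most $\alpha$ of the $j$ units can be $1$ modulo $r$. Fewer than $\alpha$ of them are so with probability $O(j^{\alpha-1}(\frac{r-2}{r-1})^j)$, and exactly $\alpha$ with probability
\[ \binom j\alpha(r-2)^{-\alpha}\Big(\frac{r-2}{r-1}\Big)^j . \]
In the latter case, orthogonality shows that $n\equiv1\bmod r$ with conditional probability
\[ \frac1{r-1}\Big(1+\Big(\frac{-1}{r-2}\Big)^{j-\alpha}\sum_{\chi\ne\chi_0}\chi(a)\Big). \]
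Then \eqref{eq:cond} holds at $r$ if and only if $r^2\nmid n-1$ or none of the $\alpha$ units is $1$ modulo $r^2$. For $j>\alpha$ these two events are independent, and their union has probability $1-r^{-1}+r^{-1}(1-1/r)^\alpha$. Multiplying, we find that
\[ \sigma(a,j)=\theta^jj^\Omega\big(B(1+(-1)^j\tau_a)+O(1/j)\big), \]
where $\tau_a=\pm1$ if $3\mid M$ and $\tau_a=0$ otherwise.

\emph{The sum over $j$.} By \eqref{eq:ratio}, $w_{j+1}/w_j=(\theta L/j)(1+O(\log L/L))$. So the $j$ with $|j-\theta L|>L^{2/3}$ carry total weight $O(W/L)$. For the remaining $j$ we have $w_{j+1}/w_j=1+O(L^{-1/3})$, whence $\sum(-1)^jw_j\ll WL^{-1/3}$. Put $k=\lfloor\theta L+L^{2/3}\rfloor$. For these $j$, \eqref{eq:compare} gives
\[
\prod_{r\le R,\ r\nmid M}(1-P_r(a,j))=\prod_{r\le R,\ r\nmid aM}\Big(1-\frac{\beta_r(k)}{r-1}\Big)+O\Big(L^{-1/3}+\sum_{r\in\cR(a)}\frac{e^{-k/(2r)}}r\Big).
\]

\emph{The sum over $a$.} Give $a\in\mathcal A$ the probability $1/(aA)$. Then the permitted primes $p$ divide $a$ independently, each with probability $1/p$. By Lemma \ref{lem:classical}(1) and \eqref{eq:cheb}, the last error term has mean $O(L^{-1/3})$. Write $r^*=r-1$ for special $r$ and $r^*=r$ otherwise. We obtain
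\[ \Sigma=AW\,B(\theta L)^\Omega\Big(\prod_{r\le R,\ r\nmid M}\Big(1-\frac{\beta_r(k)}{r^*}\Big)+O(L^{-1/3})\Big). \]
By \eqref{eq:beta}, this product is asymptotic to $\prod_{r\le k,\,r\nmid M}(1-1/r^*)\asymp1/\log L$. Using Mertens' theorem and the Euler product for $A$, we conclude that
\[ \Sigma\sim WB(\theta L)^\Omega\,\frac{e^{-\gamma}}{\log L}\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}\prod_{\substack{p\le z,\ p\nmid M\\ p\text{ special}}}\Big(1-\frac1{p-1}\Big). \]

It remains to find $W$. Decompose every $n\le x$ as $ab$, now allowing even $a$. Proposition \ref{prop:key}(1) gives
\[ \sum_{n\le x}\theta^{\omega(n)}=(1+o(1))\frac{xW}{\log x}\prod_{p\le z}\Big(1+\frac\theta{p-1}\Big)+O\Big(\frac{xL^{O(1)}}{\log x}\Big). \]
Comparing with Lemma \ref{lem:classical}(5) yields $W\sim\Gamma(\theta)^{-1}(\log x)^\theta\prod_{p\le z}(1-1/p)^\theta$. Substituting this in $\Sigma$ proves \eqref{eq:M}.
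\end{proof}

\section{Conclusions and future work}

The two asymptotic formulas of Bach and Shallue for strong liars are instances of one law, valid for every number of prime factors. Among the integers with $k$ prime factors, two effects compete. More prime factors make it likelier that $r$ divides some $p-1$. They also make it likelier that $r$ divides $n$, in which case $r$ cannot be bad. The second effect takes over once $k$ passes $\log\log x$.

The error in \eqref{eq:main} is optimal as a uniform statement about the stated main term. A better choice of $\rho$ than $k/L$ might reduce it for large $k$. We do not claim that the error in \eqref{eq:total} is optimal, and \eqref{eq:M} is proved only for fixed $M$. It would be interesting to let $M$ grow with $x$, and to find the analogue of \eqref{eq:main} for the Lucas test.

\begin{thebibliography}{99}

\bibitem{BS}
E.~Bach and A.~Shallue, \emph{Counting composites with two strong liars}, Math. Comp. \textbf{84} (2015), no.~296, 3069--3089; arXiv:1308.0880.

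\bibitem{Erd48}
P.~Erd\H{o}s, \emph{Some asymptotic formulas in number theory}, J. Indian Math. Soc. (N.S.) \textbf{12} (1948), 75--78.

\bibitem{EP86}
P.~Erd\H{o}s and C.~Pomerance, \emph{On the number of false witnesses for a composite number}, Math. Comp. \textbf{46} (1986), 259--279.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, fifth ed., Oxford University Press, 1979.

\bibitem{HT88}
A.~Hildebrand and G.~Tenenbaum, \emph{On the number of prime factors of an integer}, Duke Math. J. \textbf{56} (1988), 471--501.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{Mon80}
L.~Monier, \emph{Evaluation and comparison of two efficient probabilistic primality testing algorithms}, Theoret. Comput. Sci. \textbf{12} (1980), 97--108.

\bibitem{MV73}
H.~L. Montgomery and R.~C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

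\bibitem{Pol22}
P.~Pollack, \emph{Numbers which are orders only of cyclic groups}, Proc. Amer. Math. Soc. \textbf{150} (2022), 515--524; arXiv:2007.09734.

\bibitem{Sel54}
A.~Selberg, \emph{Note on a paper by L.~G. Sathe}, J. Indian Math. Soc. (N.S.) \textbf{18} (1954), 83--87.

\bibitem{Stu24}
J.~Stucky, \emph{The distribution of $\gcd(n,\phi(n))$}, arXiv:2402.13997.

\bibitem{Wri54}
E.~M. Wright, \emph{A simple proof of a theorem of Landau}, Proc. Edinburgh Math. Soc. (2) \textbf{9} (1954), 87--90.

\end{thebibliography}
\end{document}
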